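# Every symplectic matrix comes from a surface bundle with an Anosov flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** Béguin, Bonatti, Ma and Yu realized a finite index subgroup of $\mathrm{Sp}(2g,\mathbb Z)$ by monodromies of closed surface bundles carrying transitive Anosov flows. They asked whether the whole group can be realized, and whether such a monodromy can be a pseudo-Anosov element of the Torelli group. We answer both questions affirmatively for every $g\ge2$. More generally, we find pseudo-Anosov monodromies of this kind in every coset of every finite index subgroup of the mapping class group and, for $g\ge3$, in every coset of every term of the Johnson filtration. The proof adapts the bicontact padding of Barthelmé, Salmoiraghi and Tsang to closed fibers.

## 1. Introduction

A flow on a closed 3-manifold is **Anosov** if its normal bundle splits into a uniformly contracted line field and a uniformly expanded one. Goodman [Goo83] gave the first examples on hyperbolic manifolds. In this paper we study the existence of such flows on surface bundles.

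Let $S$ be a closed oriented surface of genus $g\ge2$, and let $M_f$ be the mapping torus of $f\in\operatorname{Mod}(S)$. We call $f$ an **Anosov monodromy** if $M_f$ carries a transitive Anosov flow. The first invariant of $f$ is its action on $H_1(S;\mathbb Z)$, which is a matrix in $\mathrm{Sp}(2g,\mathbb Z)$. The classes acting trivially form the **Torelli group** $\mathcal I$.

**Question 1.1** (Béguin–Bonatti–Ma–Yu [BBMY26, §§1.2–1.3]).

1. Is every matrix in $\mathrm{Sp}(2g,\mathbb Z)$ induced by an Anosov monodromy?
2. Is some pseudo-Anosov element of $\mathcal I$ an Anosov monodromy?

The closest earlier results are the following.

- Béguin–Bonatti–Ma–Yu [BBMY26] realized all matrices in an explicit proper subgroup of finite index. They also exhibited a reducible Anosov monodromy in $\mathcal I$.
- Pinsky–Salmoiraghi [PS26] realized all punctured torus bundles as pieces of Anosov flows on toroidal manifolds.
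- In the opposite direction, Hedden, Raoux and Van Horn-Morris announced fibered hyperbolic manifolds having no Anosov flow with orientable foliations; see [BBMY26, §1.1].

We answer both parts of Question 1.1.

**Theorem 1.2.** *For every $g\ge2$, every matrix in $\mathrm{Sp}(2g,\mathbb Z)$ is induced by pseudo-Anosov classes that are Anosov monodromies. Infinitely many hyperbolic manifolds arise for each matrix.*

Homology can be replaced by much finer invariants. Write $\Gamma_1\mathcal I=\mathcal I$ and $\Gamma_{k+1}\mathcal I=[\mathcal I,\Gamma_k\mathcal I]$.

**Theorem 1.3.** *Let $N$ be a normal subgroup of $\operatorname{Mod}(S)$. Suppose that either*

*(a) $N$ contains a nonzero power of every separating Dehn twist, or*

*(b) $g\ge3$ and $N$ contains $\Gamma_k\mathcal I$ for some $k$.*

*Then every coset of $N$ contains Anosov monodromies whose mapping tori form infinitely many distinct hyperbolic manifolds. For $g\ge3$, the flows can be chosen with orientable stable and unstable foliations.*

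Theorem 1.2 is the case $N=\mathcal I$. Case (a) also covers the Johnson kernel and all finite index normal subgroups. Case (b) covers the Johnson filtration. So for $g\ge3$, every mapping class has the same outer action as some Anosov monodromy on any given lower central quotient of $\pi_1(S)$.

Both cases rest on the construction behind the next statement.

**Theorem 1.4.** *For every $f\in\operatorname{Mod}(S)$ there are separating curves $c_1,\dots,c_m$ such that, for all large $n$, the class $\tau_{c_1}^{2n}\cdots\tau_{c_m}^{2n}f$ is pseudo-Anosov and is an Anosov monodromy.*

### 1.1. Bicontact padding

By work of Hozoori [Hoz25], one obtains an Anosov flow from a Reeb flow together with a contact structure of the opposite sign that is tangent to it. Barthelmé–Salmoiraghi–Tsang [BST26] insert a layer along a Birkhoff section of the Reeb flow, in which the second contact structure turns many times. This **padding** gives enough room to change the monodromy of the section by mapping classes that preserve a framing. The cost is a Dehn surgery on the boundary of the section.

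A closed fiber cannot be transverse to a Reeb flow. We instead divide $S$ into genus one pieces, on which the Reeb flow runs alternately up and down. Padding then costs a power of a multitwist along the curves between the pieces. These curves are separating, so the cost is invisible in homology. The possibility of padding along a closed fiber is raised in [BST26, §7.4], with a different application in mind.

### 1.2. Orbits with one crossing

Padding only changes the monodromy inside the pieces. To mix them, [BBMY26] performs surgery on closed orbits that lie on a fiber and visit two pieces. The surgeries used there contribute squares of Dehn twists, which act trivially on homology mod 2.

We use closed orbits whose projection to $S$ has one crossing. They appear when the framings on adjacent pieces are suitably mismatched. Surgery on such an orbit contributes $(\tau_x^2\tau_y^2\tau_z^{-1})^{\pm1}$, where $x,y,z$ bound a pair of pants and $z$ visits two pieces. The odd exponent of $\tau_z$ is what we need.

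### 1.3. Outline of proof

Section 3 constructs a semigroup of monodromies and defines a group $G$ of mapping classes that can be realized at the cost of padding. Section 4 shows that $G$ contains the twists $\tau_z$ above. Section 5 deduces that $G$ is the full stabilizer of a spin structure, which can be chosen of either parity. Every mapping class fixes some spin structure, and Section 6 derives the theorems from this.

### 1.4. Sources of the ideas

Besides padding, we take from [BST26] the method of making a curve tangent to both contact structures and then performing Goodman surgery. Our model is an explicit instance of the gluings in [PS26], and generalizes the starting flow of [BBMY26]. Lemma 2.4 is due to Ni [Ni11], and Lemma 6.3 to Shafrir [Sha24]; we include proofs of both. Section 5 follows Salter's strategy of push subgroups [Sal19, CS21], and related generation results are due to Hamenstädt [Ham21]. Lemma 6.2 is in the spirit of Fathi [Fat87].

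### Conventions

Curves and arcs on surfaces are embedded. Mapping classes compose from right to left, and $M_f=S\times[0,1]/(p,1)\sim(f(p),0)$. All twists $\tau_c$ have the same handedness. The choice of handedness does not affect the theorems, since we may conjugate by an orientation-reversing map. A family of curves **fills** if every essential curve has positive geometric intersection number with some member. We use [FM12] for standard facts on mapping class groups.

## 2. Preliminaries

### 2.1. Strongly adapted pairs

Let $\alpha,\lambda$ be contact forms on a 3-manifold, and let $R$ be the Reeb field of $\alpha$. The pair $(\alpha,\lambda)$ is **strongly adapted** if $\alpha\wedge d\alpha$ and $\lambda\wedge d\lambda$ define opposite orientations and $\lambda(R)=0$. The two kernels are then transverse. Their intersection is spanned by the vector field $X$ defined by
$$\iota_X(\alpha\wedge d\alpha)=\alpha\wedge\lambda .$$
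The pair $(-\alpha,-\lambda)$ gives the same $X$.

**Theorem 2.1** (Hozoori [Hoz25, Theorem A]). *For a strongly adapted pair on a closed 3-manifold, $X$ generates an Anosov flow with orientable foliations.*

The plane field $\ker\alpha$ is transverse to the weak stable foliation; see [BST26, §2.3]. Hence the framing of a closed orbit by its stable leaf, called the **degeneracy slope**, is also the framing given by $R$.

**Theorem 2.2** (Goodman [Goo83]). *Take finitely many closed orbits of an Anosov flow on a closed 3-manifold, each with annular weak stable leaf. On each, choose a slope meeting the degeneracy slope once. The manifold obtained by Dehn surgery along these slopes carries an Anosov flow. It has orientable foliations if the original flow does.*

### 2.2. Spin structures

We identify spin structures on $S$ with functions $q\colon H_1(S;\mathbb Z/2)\to\mathbb Z/2$ satisfying $q(u+v)=q(u)+q(v)+u\cdot v$. Two of them lie in the same $\operatorname{Mod}(S)$-orbit exactly when their Arf invariants agree. Every mapping class fixes one [Ati71]. Write $\operatorname{Mod}(S)[q]$ for the stabilizer of $q$.

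**Proposition 2.3.** *Unless $g=2$ and $\operatorname{Arf}(q)=0$, the group $\operatorname{Mod}(S)[q]$ is generated by the elements $\tau_c$ with $q(c)=1$ and $\tau_c^2$ with $q(c)=0$, where $c$ ranges over nonseparating curves.*

*Proof.* Squares of nonseparating twists generate the kernel of the action on $H_1(S;\mathbb Z/2)$ [Hum92]. Outside the excluded case, the orthogonal group of $q$ is generated by the transvections along vectors with $q=1$ [Die55]. ∎

### 2.3. Knots with one crossing

**Lemma 2.4** (Ni [Ni11]). *Let $\gamma\subset S\times[0,1]$ be a knot whose diagram on $S$ has exactly one crossing. Let $x,y,z$ be the boundary curves of a regular neighborhood of the diagram, with $x,y$ parallel to its two loops. Surgery on $\gamma$ with the blackboard framing gives a product. The induced map from its bottom to its top is $(\tau_x^2\tau_y^2\tau_z^{-1})^{\nu}$, where $\nu=\pm1$ depends only on the sign of the crossing.*

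*Proof.* By taking a mirror image, assume that the crossing is positive. View the pair of pants as a large disc in the $(u_1,u_2)$-plane, bounded by $z$, with small holes at $(\pm1,0)$. Its product with an interval is the exterior of two vertical framed strands. We may take
$$\gamma(s)=(2\cos s,\ \sin 2s,\ \sin s).$$
This is an unknot on the saddle $u_2=u_1u_3$, and its blackboard framing is $+1$.

Apply a level-preserving isotopy which, near the spanning disc, replaces $u_2$ by $u_2-u_1u_3$. The knot becomes planar, and the strands pass through its disc as the lines $(\pm1,\mp u_3,u_3)$. Seen along the $u_1$-axis, they form a negative crossing with crossing circle $\gamma$. The $+1$ surgery changes this crossing. It raises the linking number of the strands by one and lowers each framing by one.

The result is the exterior of a 2-braid with linking number $1$ and both framings $-1$. In particular, it is a product. For the appropriate handedness, a twist about $z$ adds $1$ to the linking number and to both framings, while a twist about $x$ or $y$ adds $1$ to one framing. The formula follows. ∎

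## 3. Padding along a closed fiber

### 3.1. The model

Fix a smooth, even, concave function $B$ on $[-\frac12,\frac12]$ with $B(r)=1-|r|$ for $|r|\ge\frac14$. Fix $K>\max|B''|$, and put $\Delta=B-rB'>0$.

**Construction 3.1** (The surface). Take a tree with $g$ vertices. Give its vertices signs $\epsilon_v=\pm1$, with adjacent signs opposite. For each vertex choose a large flat torus $T_v$ and a class $w_v\in H^1(T_v;\mathbb Z)$.

For each edge at $v$ choose a point of $T_v$, with these points far apart. Write the flat complex coordinate centered there as $\zeta=e^{K\rho+i\vartheta}$. Removing the discs $\{\rho<\frac14\}$ leaves the **piece** $P_v$. Its **collars** are the annuli $\{\frac14\le\rho\le\frac12\}$.

For each edge $e$ take a **neck** $[-\frac12,\frac12]_r\times(\mathbb R/2\pi\mathbb Z)_\psi$, with core curve $d_e$. Identify its ends with collars in the two adjacent pieces by setting $\rho=|r|$ and
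$$\vartheta=\psi\quad(r\ge\tfrac14,\ \text{positive piece}),\qquad \vartheta=\pi-\psi\quad(r\le-\tfrac14,\ \text{negative piece}).$$
The result is a closed oriented surface of genus $g$, which we identify with $S$. ◊

We have $H_1(S)=\bigoplus_vH_1(T_v)$. Let $q$ be the spin structure with $q(c)=1+w_v(c)$ on the nonzero classes of $H_1(T_v;\mathbb Z/2)$.

A **datum** is a pair $(\omega,\beta)$ of 1-forms on the union of the pieces, with $\omega$ complex and $\beta$ real. We require that $\operatorname{Re}\omega\wedge\operatorname{Im}\omega>0$ and $d\beta>0$, and that on the collars
$$\omega=e^{i\vartheta}(K\,d\rho+i\,d\vartheta)=d\zeta/|\zeta|,\qquad\beta=-(1-\rho)\,d\vartheta .$$

Fix a **reference datum** $(\omega^0,\beta^0)$ as follows. On $P_v$, let $\omega^0$ be a positive multiple of $e^{i\theta_v}d\zeta$, where $\theta_v\colon T_v\to\mathbb R/2\pi\mathbb Z$ represents $w_v$ and vanishes on the discs $\{\rho\le\frac12\}$. The form $\beta^0$ exists because its prescribed integral over the boundary of the complement of the collars is positive.

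**Construction 3.2** (The model of a datum). On $P_v\times\mathbb R_t$ set
$$\alpha=\epsilon_v(dt+\beta),\qquad\lambda=\epsilon_v\operatorname{Im}(e^{-it}\omega).\tag{3.1}$$
Over a neck use the coordinates $(r,\varphi,t)$, where $\varphi=\psi+B'(r)t$, and set
$$\alpha=r\,dt-B\,d\varphi,\qquad\lambda=K\sin\varphi\,dr+\cos\varphi\,(dt-B'd\varphi).\tag{3.2}$$
We have $\vartheta=t+\varphi$ for $r\ge\frac14$ and $\vartheta=\pi+t-\varphi$ for $r\le-\frac14$. Substituting shows that (3.1) and (3.2) agree over the collars. ◊

**Lemma 3.3.** *The model is a strongly adapted pair on $S\times\mathbb R$.*

*Proof.* Over a piece,
$$\alpha\wedge d\alpha=d\beta\wedge dt,\qquad\lambda\wedge d\lambda=-\operatorname{Re}\omega\wedge\operatorname{Im}\omega\wedge dt,\qquad R=\epsilon_v\partial_t.$$
Over a neck, with $\Omega=dr\wedge d\varphi\wedge dt$,
$$\alpha\wedge d\alpha=\Delta\,\Omega,\qquad\lambda\wedge d\lambda=-(K+B''\cos^2\varphi)\,\Omega,\qquad R=-\frac{B'\partial_t+\partial_\varphi}{\Delta}.$$
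In both cases the orientations are opposite and $\lambda(R)=0$. ∎

Let $D\colon S\to S$ be the identity on the pieces and $(r,\psi)\mapsto(r,\psi+2\pi B'(r))$ on each neck. Choosing the handedness of twists accordingly,
$$D=\prod_e\tau_{d_e}^2 .$$
Every model is invariant under $\Theta(p,t)=(D^{-1}p,\,t+2\pi)$.

### 3.2. Blocks

**Definition 3.4** (Block). A **block** is a manifold $V\cong S\times[0,1]$ with a strongly adapted pair and the following further data.

- Identifications $\iota_0,\iota_1$ of the germ of the reference model along $S\times\{0\}$ with the germs of the pair along the bottom and top of $V$. Increasing $t$ points inward at the bottom and outward at the top. When $g=2$, we also allow $\iota_1$ to reverse the signs of both forms.
- A finite, possibly empty, set of closed orbits of $X$ in the interior, each with a slope meeting its $R$-framing once. Surgery along these slopes must give a product again.

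The **monodromy** of the block is $\iota_1^{-1}\circ p\circ\iota_0\in\operatorname{Mod}(S)$, where $p$ is the map from bottom to top in the surgered product. Let $\mathcal S$ be the set of monodromies of blocks. ◊

**Lemma 3.5.** *The set $\mathcal S$ is a semigroup containing $D$. For every $f\in\mathcal S$, the manifold $M_f$ carries an Anosov flow, with orientable foliations if $g\ge3$.*

*Proof.* Blocks can be stacked, after changing the signs of both forms on the upper one if necessary. The slab $0\le t\le2\pi$ of the reference model, with $\iota_1=\Theta$, has monodromy $D$.

Glue the top of a block to its bottom. The field $X$ descends to the closed manifold, and the pair is defined on that manifold or on a double cover. So $X$ is Anosov by Theorem 2.1. The chosen orbits have annular stable leaves, and their degeneracy slopes are their $R$-framings. Now apply Theorem 2.2. ∎

Let $\mathcal G$ be the monoid generated by $\mathcal S$ and $D^{-1}$. An element is a **unit** if its inverse also lies in $\mathcal G$. Define
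$$G=\{\text{units of }\mathcal G\}\cap\operatorname{Mod}(S)[q].$$
Since $\mathcal G$ lies in a group, if a product of elements of $\mathcal G$ is a unit, then so is each factor.

### 3.3. Padding

**Proposition 3.6** (Padding). *Let $(\omega_s,\beta_s)$, $s\in[0,1]$, be a smooth path of data, constant near its ends. For large $n$ there is a strongly adapted pair on $S\times[0,2\pi n]$ that agrees with the model of $(\omega_0,\beta_0)$ near the bottom and with the model of $(\omega_1,\beta_1)$ near the top.*

*Proof.* Keep (3.2) over the necks. Over the pieces, define $\alpha_n$ and $\widetilde\lambda_n$ by (3.1), using the datum with $s=t/2\pi n$ at height $t$.

At each point, their 2-jets differ by $O(1/n)$ from those of the model with $s$ frozen. The frozen models form a compact family and are periodic in $t$. So for large $n$ the form $\alpha_n$ is contact, and its Reeb field $R_n$ satisfies $\widetilde\lambda_n(R_n)=O(1/n)$ in the $C^1$ norm. This function vanishes over the collars and near the top and bottom. Put
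$$\lambda_n=\widetilde\lambda_n-\widetilde\lambda_n(R_n)\,\alpha_n .$$
Then $\lambda_n(R_n)=0$. For large $n$ the form $\lambda_n$ is contact with the required sign, since that condition is $C^1$-open. ∎

A diffeomorphism of $S$ that is the identity on all necks induces a diffeomorphism of each $T_v$.

**Proposition 3.7.** *If $h$ is the identity on all necks and preserves every $w_v$, then $h\in G$.*

*Proof.* Let $H$ be the group of mapping classes with a representative $h$ that is the identity on the necks and for which $h^*\omega^0$ is homotopic to $\omega^0$ through coframes, relative to the collars.

For such an $h$, the reference datum can be joined to its pullback by a path of data, since the conditions on $\beta$ are convex. Apply Proposition 3.6 and take $\iota_1=(h^{-1}\times\mathrm{id})\circ\Theta^n$. This gives a block with monodromy $D^nh$. Thus $H\subset\mathcal G$, and all elements of $H$ are units.

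Now take any $h$ that is the identity on the necks. On $P_v$, the coframes $h^*\omega^0$ and $\omega^0$ differ by a map to $\mathrm{GL}_2^+(\mathbb R)\simeq S^1$ that is trivial on the collars. The obstruction to a homotopy therefore lies in the middle term of
$$0\to\mathbb Z^{\deg v}/\langle(1,\dots,1)\rangle\to H^1(T_v,\text{discs};\mathbb Z)\to H^1(T_v;\mathbb Z)\to0 .$$
Its image on the right is $h^*w_v-w_v$, because every torus diffeomorphism is isotopic to a linear one.

A twist in $P_v$ about a curve parallel to one boundary component rotates the coframe once across an annulus. Its obstruction is the corresponding basis vector on the left, up to a sign common to all boundary components. Hence $\prod_{e\ni v}\tau_{d_e}\in H$ for every $v$. Working inward from the leaves of the tree gives $\tau_{d_e}\in H$ for every $e$.

If $h$ preserves all $w_v$, its obstructions can be cancelled by boundary twists. So $h\in H$. It also preserves $q$. ∎

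## 4. Modifying the monodromy across a neck

### 4.1. Winding numbers

Let $c\subset P_v$ be an oriented nonseparating arc with interior outside the necks and both ends on one neck. Closing it through the missing disc gives an essential curve in $T_v$. We call the value of $w_v$ on that curve the **winding number** $w(c)$. For a nonseparating curve $c\subset P_v$ we likewise write $w(c)=w_v(c)$.

Suppose the arc $c$ leaves the neck radially at angle $\vartheta_1$ and returns radially at angle $\vartheta_2\in(\vartheta_1,\vartheta_1+2\pi)$. Then the net change of $\arg\omega^0(c')$ along $c$ is
$$2\pi w(c)+\vartheta_2-\vartheta_1-\pi.\tag{4.1}$$
Indeed, closing $c$ by two radii adds a corner with turning angle $\pi+\vartheta_1-\vartheta_2$, and an essential simple curve in a flat torus has total turning zero.

### 4.2. A closed orbit with one crossing

Fix a neck, with core $d$ and adjacent pieces $P_+$ and $P_-$. Let $a\subset P_+$ and $b\subset P_-$ be oriented arcs as above, with
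$$w(a)=0,\qquad w(b)=-1 .$$
A neighborhood $Q$ of the union of $a$, $b$ and the neck is a four-holed sphere. Close up $a$ by running around the neck from its terminal point to its initial point, in the direction of decreasing $\psi$. The result is parallel to a boundary curve $x$ of $Q$. Define $y$ from $b$ by the same rule. Call the other boundary curves $x'\subset P_+$ and $y'\subset P_-$. Reversing $a$ exchanges $x$ and $x'$.

**Proposition 4.1.** *There is a curve $z\subset Q$, meeting $d$ twice and bounding a pair of pants with $x$ and $y$, such that $(\tau_x^2\tau_y^2\tau_z^{-1})^\nu\in\mathcal G$. The sign $\nu$ does not depend on $a$ or $b$.*

*Proof.* **Step 1: two strands over the neck.** By (3.2), the segment $\{\varphi=0,\ t=0\}$ is tangent to $X$. Call it strand I and orient it by increasing $r$.

Writing $\varphi=\pi+\eta$, the orbits near $\{\varphi=\pi\}$ satisfy
$$\frac{d\eta}{dr}=-\frac{Kr\tan\eta}{\Delta},\qquad\frac{dt}{dr}=-\frac{KB\tan\eta}{\Delta}.$$
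Let strand II be the solution with $t(0)=\pi$ and $\eta(0)=s$, for a small $s>0$. Orient it by decreasing $r$. Along it, $\eta$ is positive and even in $r$, while $t-\pi$ is odd. Both are $O(s)$. The odd function $u=t-\pi-B'\eta$ satisfies
$$\frac{du}{dr}=-K\tan\eta-B''\eta<0 .$$
Thus $u(\pm\frac12)=\mp\kappa$, with $0<\kappa=O(s)$. The ends of the strands have the following coordinates, where $\psi$ is lifted continuously along each strand.

| | $r=\frac12$ | $r=-\frac12$ |
|---|---|---|
| I | $\psi=\vartheta=0$ | $\psi=0,\ \vartheta=\pi$ |
| II | $\psi=\vartheta=2\pi-\kappa$ | $\psi=-\kappa,\ \vartheta=\pi+\kappa$ |

**Step 2: closing up.** Extend the strands slightly beyond the neck as orbits of the reference model. Isotope $a$ so that it begins along the projection of I and ends along that of II. Isotope $b$ so that it begins along the projection of II and ends along that of I.

Over the collars, the oriented strands satisfy $t\equiv\arg\omega^0(\text{tangent})$ mod $2\pi$. Lift $a$ and $b$ to $S\times\mathbb R$ by the same rule, starting at the height of the preceding strand. The lifts are tangent to $\ker\lambda$.

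The ends of the arcs are radial up to $O(s)$. By (4.1), the height changes by $\pi+O(s)$ along $a$. For $b$ we have $\vartheta_1=\pi+\kappa$ and $\vartheta_2=3\pi$, so the height changes by $-\pi+O(s)$. In each case the final height agrees with that of the next strand both mod $2\pi$ and up to $O(s)$. It therefore agrees exactly, and we obtain a smooth closed curve $\gamma$ tangent to $\ker\lambda$.

The restriction of $dt+\beta^0$ to the lift of $a$ vanishes near its ends. It is the restriction of a closed 1-form on $P_+$ supported away from the collars. To find that form, take a closed form dual to a curve meeting $a$ once, scale it to have the right integral over $a$, and add an exact form. Subtract it from $\beta^0$, and do the same for $b$. We obtain a datum $(\omega^0,\beta^1)$ whose model has $\gamma$ tangent to both kernels. So $\gamma$ is a closed orbit.

**Step 3: the diagram.** The projection of $\gamma$ is embedded outside the neck. Over the neck, strand I has height $0$ and strand II has height near $\pi$. We can therefore isotope II horizontally, fixing its ends, until $\psi$ is an affine function of $r$. By the table, the diagram then has exactly one crossing. Its loops are parallel to $x$ and $y$, and the third boundary curve $z$ of its neighborhood meets $d$ twice. The sign of the crossing does not depend on $a$ or $b$.

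**Step 4: the framing.** The blackboard framing is given by the vertical field $Z$ of $S\times\mathbb R$, which stays transverse to the knot during Step 3. Over the pieces, $R=\epsilon_vZ$. Over the neck, in the coordinates $(r,\varphi,t)$,
$$Z=\partial_t+B'\partial_\varphi,\qquad R=-\Delta^{-1}(B'\partial_t+\partial_\varphi).$$
Both are tangent to the surfaces of constant $r$, which are transverse to the strands. They are independent exactly on the interval where $|B'|<1$. Hence $R$ makes one half turn relative to $Z$ along each strand.

The two half turns have the same handedness, because handedness does not depend on the orientation of a strand. So the $R$-framing and the blackboard framing differ by one.

**Step 5: the block.** Take a slab $|t|\le2\pi m$ of the model of $(\omega^0,\beta^1)$ containing $\gamma$ in its interior. Use Proposition 3.6 and $\Theta$ to join its two ends to the reference model. Give $\gamma$ the blackboard slope. By Step 4 and Lemma 2.4, this is a block with monodromy
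$$D^{j}(\tau_x^2\tau_y^2\tau_z^{-1})^\nu D^{k}$$
for some $j,k\ge0$. Since $D^{-1}\in\mathcal G$, the proposition follows. ∎

### 4.3. Extracting single twists

**Proposition 4.2.** *Let $z$ be a curve that crosses one neck twice and misses the others. Suppose its two arcs outside the neck are nonseparating, with winding numbers $0$ and $\pm1$. Then $\tau_z\in G$. Moreover, $\tau_y^2\in G$ for every nonseparating curve $y$ in a piece with $w(y)=\pm1$.*

*Proof.* The map $(r,\psi,t)\mapsto(-r,\pi-\psi,t)$ exchanges the ends of a neck and negates both forms in (3.2). So we may assume that the arc of winding number zero lies in $P_+$. Use the two arcs of $z$ as $a$ and $b$.

The curves in $Q$ meeting $d$ twice form a sequence $(z_k)_{k\in\mathbb Z}$, on which $\tau_d$ shifts the index by two. The parity of $k$ determines whether $z_k$ groups $y$ with $x$ or with $x'$. By Proposition 3.7, $G$ contains $\tau_d$, $\tau_x$, $\tau_{x'}$ and $\tau_y\tau_{y'}^{-1}$. Applying Proposition 4.1 to both orientations of $a$ and conjugating by powers of $\tau_d$ gives
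$$\mu_k=(\tau_y^2\tau_{z_k}^{-1})^\nu\in\mathcal G\qquad\text{for all }k.$$
By the lantern relation, the product of $\tau_{z_k}$ and $\tau_{z_{k+1}}$, in one of the two orders, is $\tau_d^{-1}\tau_x\tau_{x'}\tau_y\tau_{y'}$. So the product of $\mu_k$ and $\mu_{k+1}$, in one of the two orders, is
$$\tau_y^{2\nu}\,\big(\tau_d\tau_x^{-1}\tau_{x'}^{-1}\tau_y\tau_{y'}^{-1}\big)^\nu.\tag{4.2}$$
The second factor is a unit, so $\tau_y^{2\nu}\in\mathcal G$.

Choose a curve $c\subset P_-$ meeting $y$ once. After twisting it about $y$, we have $w(c)=0$. Let $c'$ be the boundary of a neighborhood of $c\cup y$. Then $\tau_c,\tau_{c'}\in G$ by Proposition 3.7. The chain relation
$$(\tau_c\tau_y^2)^4=\tau_{c'},$$
or its inverse, shows that $\tau_y^{2\nu}$ is a unit. Hence (4.2) is a unit, and so are all $\mu_k$ and all $\tau_{z_k}$. Since $q(z_k)=q(x)+q(y)=1$, we get $\tau_{z_k}\in G$. Also $\tau_y^2\in G$.

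For the last statement, choose $b$ homologous to the given curve up to sign, and any nonseparating arc $a$ with $w(a)=0$ in an adjacent piece. Twists about homologous curves in one piece differ by an element of $G$, by Proposition 3.7. ∎

## 5. A factorization theorem

The summand $H_1(T_v;\mathbb Z/2)$ has Arf invariant $1$ if $w_v=0$, and Arf invariant $0$ if $w_v$ is primitive. We use three choices of tree.

- **(A)** A star with center $v_0$ and $g-1$ leaves. The class $w_{v_0}$ is primitive, and $w_v=0$ at the leaves. Here $\operatorname{Arf}(q)\equiv g-1$.
- **(B)** For $g\ge3$, the star (A) of genus $g-1$, with one more vertex attached to a leaf. The new vertex has a primitive class. Here $\operatorname{Arf}(q)\equiv g-2$.
- **(C)** For $g=2$, two copies of one piece, with the same primitive class and the same reference datum. Here $\operatorname{Arf}(q)=0$.

These give both Arf invariants in every genus $g\ge2$.

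**Theorem 5.1.** *In each of the cases (A), (B), (C), we have $G=\operatorname{Mod}(S)[q]$.*

### 5.1. A graph of curves

Let $Y$ be the graph whose vertices are the isotopy classes of nonseparating curves with $q=0$. Two vertices are adjacent if the curves meet once.

**Lemma 5.2.** *The graph $Y$ is connected.*

*Proof.* Take transverse representatives $y,y'$ of two vertices, and induct on their number $n$ of intersection points. If $n=0$, choose a curve $u$ meeting each once. Since $q(\tau_yu)=q(u)+1$, one of $u$ and $\tau_yu$ is a common neighbor. The case $n=1$ is immediate.

Suppose $n\ge2$. The intersection points cut $y$ into $n$ segments, and every region of $S\setminus(y\cup y')$ touches some side of $y$. The two regions along an edge of $y'$ touch a common side of $y$. Since $S\setminus y$ is connected, some region touches both sides.

If that region touched $y$ only along one segment, its union with the segment would be a component of $S\setminus y'$ missing the other segments. This is impossible, since $y'$ is nonseparating. So the region contains an arc joining opposite sides of $y$ and ending on different segments.

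Close this arc along $y$ in the two possible ways, obtaining curves $u_1,u_2$. After a perturbation, each meets $y$ once and meets $y'$ fewer than $n$ times. Their classes differ by $[y]$ mod 2, so one has $q=0$. Apply the inductive hypothesis to that curve and $y'$. ∎

### 5.2. Cases (A) and (B)

Fix an oriented curve $y\subset P_{v_0}$ with $w(y)=1$. Let $G_y$ be its stabilizer in $G$.

**Lemma 5.3.** *The group $G_y$ acts transitively on the neighbors of $y$ in $Y$.*

*Proof.* Cut $S$ along $y$ and collapse the two boundary circles to points $p,p'$. Let $F$ be the resulting surface with $p'$ removed. Let $\Pi\le\pi_1(F,p)$ consist of the loops whose point-pushing maps are induced by elements of $G_y$. This subgroup is invariant under $G_y$. We first show that $\Pi=\pi_1(F,p)$.

Each neck at $v_0$ cuts off a branch of genus one or two. The branch is a neighborhood of a chain $c_1,\dots,c_k$, with $k=2$ or $4$, all of whose twists lie in $G$:

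- Take $c_1,c_2$ in the piece adjacent to $P_{v_0}$. That piece has $w=0$, so Proposition 3.7 applies.
- In a genus two branch, take $c_4$ of winding number zero in the outer piece. Take $c_3$ to cross the inner neck twice, with one arc parallel to $c_1$ and the other meeting $c_4$ once. The second arc has winding number $\pm1$, so Proposition 4.2 applies.

Join $p$ to each $c_1$ by an arc that crosses one neck once and meets the chain only at its endpoint. Choose these arcs disjoint away from $p$. Together with the chains, they form a spine of $F$.

In a given branch, let $\ell_1$ be the loop that follows the arc, goes around $c_1$, and returns. Its point push is induced by $(\tau_z\tau_{c_1}^{-1})^{\pm1}$, where $z$ is the band sum of $y$ and $c_1$ along the arc. By Proposition 4.2, $\ell_1\in\Pi$.

Suppose that $\ell_j\in\Pi$ runs along the spine to $c_j$, goes once around it, and returns, crossing $c_{j+1}$ exactly once. Then $\tau_{c_{j+1}}(\ell_j)\ell_j^{-1}\in\Pi$ is a loop of the same kind around $c_{j+1}$. The loops obtained in this way generate the fundamental group of the spine. So $\Pi=\pi_1(F,p)$.

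Now let $u,u'$ be neighbors of $y$. They become arcs from $p$ to $p'$. A point push takes the first arc to the second: slide $p$ along the first until it is near $p'$, then slide it out along the second. Hence some $h\in G_y$ satisfies $h(u)=\tau_y^j(u')$ for an integer $j$. Evaluating $q$ shows that $j$ is even. Since $\tau_y^2\in G_y$, the lemma follows. ∎

*Proof of Theorem 5.1 in cases (A) and (B).* Choose a curve $c_0\subset P_{v_0}$ meeting $y$ once, with $w(c_0)=0$. Then $\tau_{c_0}\in G$ takes $y$ to a neighbor. By Lemmas 5.2 and 5.3, $G$ is transitive on the vertices and on the oriented edges of $Y$. In particular, $\tau_c^2\in G$ for every vertex $c$.

Let $c$ be nonseparating with $q(c)=1$. Some vertex $u$ of $Y$ meets $c$ once. Indeed, start with any curve meeting $c$ once. If it has $q=1$, band sum it with a curve with $q=1$ lying outside the one-holed torus that it spans with $c$.

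Take $h\in G$ carrying the edge $(y,\tau_{c_0}y)$ to $(u,\tau_cu)$. The braid relation gives $c_0=\tau_y(\tau_{c_0}y)$ and $c=\tau_u(\tau_cu)$. Thus $h(c_0)=c$, and $\tau_c\in G$. Proposition 2.3 finishes the proof. ∎

### 5.3. Case (C)

*Proof of Theorem 5.1 in case (C).* Let $\sigma$ exchange the two identical pieces and act on the neck by $(r,\psi)\mapsto(-r,\pi-\psi)$. It is an orientation-preserving involution that fixes $q$, and $\sigma\times\mathrm{id}$ negates both forms of the reference model. Composing the top identification of a slab with this map shows that $\sigma\in\mathcal G$. So $\sigma\in G$.

Take the standard cyclic chain $c_1,\dots,c_6$ on $S$, with $c_1,c_2\subset P_+$ and $c_4,c_5\subset P_-$. Choose it so that $w(c_1)=0$ and $c_4=\sigma(c_1)$. Then $w(c_2)$ and $w(c_5)$ are $\pm1$. The two arcs of $c_3$ are parallel to $c_1$ and $c_5$, and those of $c_6$ are parallel to $c_2$ and $c_4$. By Propositions 3.7 and 4.2, $G$ contains
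$$\tau_{c_6},\quad\tau_{c_1},\quad\tau_{c_2}^2,\quad\tau_{c_3},\quad\tau_{c_4}.$$

The chain $(c_6,c_1,c_2,c_3,c_4)$ defines a surjection from the six-strand braid group onto $\operatorname{Mod}(S)$. The induced map to $\mathrm{Sp}(4,\mathbb Z/2)\cong\mathfrak S_6$ is the usual permutation map. The five elements above are the images of $s_1,s_2,s_3^2,s_4,s_5$, where the $s_i$ are the standard braid generators.

The subgroup generated by these braids contains the pure braid group. Indeed, each standard pure generator either lies in $\langle s_1,s_2,s_4,s_5\rangle$ or is conjugate to $s_3^2$ by an element of that group. So $G$ contains the kernel of the action on $H_1(S;\mathbb Z/2)$.

Mod 2, the five elements generate $\mathfrak S_3\times\mathfrak S_3$, of order $36$. This group preserves the span of $c_6$ and $c_1$, whereas $\sigma$ does not. The orthogonal group of $q$ has order $72$, so $G$ maps onto it. ∎

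## 6. Application to the questions of Béguin–Bonatti–Ma–Yu

### 6.1. Inserting separating twists

**Proposition 6.1.** *In each of the cases (A), (B), (C), let $f\in\operatorname{Mod}(S)[q]$. There is a filling sequence of essential separating curves $c_1,\dots,c_m$ such that $\tau_{c_1}^{2n}\cdots\tau_{c_m}^{2n}f\in\mathcal S$ for all large $n$.*

*Proof.* Fix an edge $e$, and choose $h\in\operatorname{Mod}(S)[q]$ such that $d_e$ and $h(d_e)$ fill. A suitable power of any pseudo-Anosov class will do. By Theorem 5.1, each of $h$, $h^{-1}$ and $f$ is a nonempty product of elements of the form $D^ks$, with $k\in\mathbb Z$ and $s\in\mathcal S$. Concatenate these expressions to write $f=h_1\cdots h_l$.

For large $n$, every $D^nh_j$ lies in $\mathcal S$. Putting $u_j=h_1\cdots h_{j-1}$, we get
$$(u_1D^nu_1^{-1})\cdots(u_lD^nu_l^{-1})\,f=(D^nh_1)\cdots(D^nh_l)\in\mathcal S .$$
The curves $u_j(d_{e'})$, over all $j$ and all edges $e'$, give the required sequence. They include $d_e$ and $h(d_e)$, so they fill. ∎

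### 6.2. Hyperbolicity

Suppose $u$ and $v$ cross an essential curve $c$. Their **relative twisting** $\operatorname{tw}_c(u,v)$ is the algebraic intersection number of lifts running in the same direction across the compactified annular cover of $c$; see [MM00, §2.4].

Up to universally bounded errors, it is independent of the lifts, additive, and invariant under mapping classes fixing $c$. With the appropriate sign convention, $\operatorname{tw}_c(u,\tau_c^nu)=n+O(1)$. We need two further properties.

First, if $c'$ is disjoint from and not isotopic to $c$, then $\operatorname{tw}_c(u,\tau_{c'}^nu)=O(1)$. To see this, compare both curves with a curve that crosses $c$ and misses $c'$.

Second, for a universal constant $C$,
$$i(u,v)\ge\big(|\operatorname{tw}_c(u,v)|-C\big)\,i(u,c).\tag{6.1}$$
For this, use geodesics in a hyperbolic metric where $c$ has length one. Two lifts crossing the annular cover meet a bounded number of times outside the standard collar of $c$. The collar embeds in $S$, and $u$ crosses it $i(u,c)$ times.

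**Lemma 6.2.** *Let $f_1,\dots,f_p\in\operatorname{Mod}(S)$. For each $j$, let $c_{j,1},\dots,c_{j,m_j}$ be a filling sequence of essential curves, and put $f_{j,n}=\tau_{c_{j,1}}^n\cdots\tau_{c_{j,m_j}}^nf_j$. For all large $n$, every positive word of length $k\ge1$ in $f_{1,n},\dots,f_{p,n}$ is pseudo-Anosov, with stretch factor at least $2^k$.*

*Proof.* Let $W$ be such a word, and let $f$ be the same word in the $f_j$. Moving the $f_j$ to the right gives $W=\tau_{c_1}^n\cdots\tau_{c_L}^nf$. Extend the sequence of curves by $c_{j+L}=f(c_j)$ for $j\in\mathbb Z$.

This sequence is a concatenation of **strings**, each an image of one of the given filling sequences. There are $k$ strings per period. Up to the action of $\operatorname{Mod}(S)$, three consecutive strings form one of finitely many configurations. So the constants below depend on neither $n$ nor $W$.

Given an essential curve $u_0$, define $u_j$ for all $j\in\mathbb Z$ by $u_{j-1}=\tau_{c_j}^nu_j$. Put
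$$I_j=i(u_j,c_j)=i(u_{j-1},c_j).$$
Since the first string fills, $I_j>0$ for some $j$ in it.

We claim that if $I_j>0$, then $I_{j'}\ge2I_j$ for some $j'$ in the same string or an adjacent one. Put $c=c_j$. Let $l<j<m$ be the nearest indices for which $c_l$ and $c_m$ intersect $c$. They lie in those strings, because each string fills.

The twists between $l$ and $m$ fix $c$, so $i(u_l,c)=i(u_{m-1},c)=I_j$. There are boundedly many of these twists, at least one is about $c$, and all have the same sign. Hence
$$\operatorname{tw}_c(u_{m-1},u_l)\ge n-O(1).$$
Meanwhile $\operatorname{tw}_c(c_l,c_m)=O(1)$. By additivity, one of $|\operatorname{tw}_c(u_l,c_l)|$ and $|\operatorname{tw}_c(u_{m-1},c_m)|$ is at least $n/2-O(1)$. For large $n$, (6.1) proves the claim.

Applying the claim $kJ$ times gives an index within $J+1$ periods of $0$ at which $I_j\ge2^{kJ}$. On the other hand, for $b\in\mathbb Z$ and $1\le j\le L$,
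$$I_{bL+j}=i\big(W^{-b}u_0,\ \tau_{c_1}^n\cdots\tau_{c_j}^nc_j\big).$$
So no essential curve is periodic under $W$, and $W$ is pseudo-Anosov. If $\Lambda$ is its stretch factor, the right side is $O(\Lambda^{|b|})$. Therefore $\Lambda\ge2^k$. ∎

### 6.3. Nilpotent quotients

**Lemma 6.3** (Shafrir [Sha24]). *If a subsemigroup $A$ of a finitely generated nilpotent group $E$ maps onto $E/[E,E]$, then $A=E$.*

*Proof.* Induct on the nilpotency class $k$, the abelian case being trivial. The subgroup $Z=\Gamma_kE$ is central and finitely generated. By induction, $A$ maps onto $E/Z$.

Let $\chi\colon Z\to\mathbb R$ be a homomorphism that is nonnegative on $A\cap Z$. For $a\in E$ and $b\in\Gamma_{k-1}E$, choose elements of $A$ congruent to $a,b,a^{-1},b^{-1}$ mod $Z$. The product of their $n$th powers is $[a,b]^{n^2}z^n$, for a fixed $z\in Z$. So $\chi([a,b])\ge0$. Replacing $a$ by $a^{-1}$ gives equality, and hence $\chi=0$.

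Thus $A\cap Z$ generates $Z\otimes\mathbb R$ as a convex cone. Clearing denominators and torsion, we see that it contains a negative power of each of its elements. So $A\cap Z$ is a group, and therefore $A$ is a group. A subgroup of a nilpotent group that maps onto the abelianization is the whole group. ∎

### 6.4. Proof of main results

If $f\in\mathcal S$ is pseudo-Anosov, then $M_f$ is hyperbolic [Thu98] and carries an Anosov flow by Lemma 3.5. Anosov flows on atoroidal manifolds are transitive [Bru93]. So $f$ is an Anosov monodromy.

Any $f\in\operatorname{Mod}(S)$ fixes a spin structure. Our statements are invariant under conjugation, so we may assume that $f\in\operatorname{Mod}(S)[q]$ with $q$ as in (A), (B) or (C).

*Proof of Theorem 1.4.* Apply Proposition 6.1, then Lemma 6.2 with $p=1$. ∎

*Proof of Theorems 1.2 and 1.3.* The group $\operatorname{Mod}(S)[q]$ has finite index, so it has a finite set $f_1,\dots,f_p$ of semigroup generators. Apply Proposition 6.1 to each of them. For large $n$, let $\mathcal S_n\subset\mathcal S$ be the semigroup generated by the resulting elements $f_{j,2n}$. By Lemma 6.2, all its elements are pseudo-Anosov. We show that, for suitable $n$, it meets $hN$ for every $h\in\operatorname{Mod}(S)[q]$.

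In case (a), there are finitely many conjugacy classes of separating twists. We can therefore choose a large $n$ for which all their $2n$th powers lie in $N$. Then $f_{j,2n}\equiv f_j$ mod $N$, and the claim follows.

In case (b), we use two theorems of Johnson [Joh83, Joh85]: for $g\ge3$, the group $\mathcal I$ is finitely generated, and the square of every separating twist lies in $[\mathcal I,\mathcal I]$. By the second, $\mathcal S_n$ maps onto $\operatorname{Mod}(S)[q]/[\mathcal I,\mathcal I]$. In particular, $\mathcal S_n\cap\mathcal I$ maps onto the abelianization of $\mathcal I$. By Lemma 6.3, it maps onto $\mathcal I/\Gamma_k\mathcal I$. Hence $\mathcal S_n$ maps onto $\operatorname{Mod}(S)[q]/\Gamma_k\mathcal I$, and the claim follows again.

Choose $W\in\mathcal S_n\cap fN$ and $W_0\in\mathcal S_n\cap N$. The classes $W_0^jW$ are Anosov monodromies in $fN$, and their stretch factors tend to infinity by Lemma 6.2. A closed hyperbolic manifold has only finitely many fibrations with fiber of genus $g$, up to isotopy [Thu86]. So infinitely many manifolds occur.

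The orientability statement comes from Lemma 3.5. Theorem 1.2 is the case $N=\mathcal I$. ∎

## 7. Discussion and further questions

Genus two is exceptional at two points of the proof. First, its separating twists have infinite order in the abelianization of $\mathcal I$. The argument for case (b) therefore fails, and we reach only the Torelli group itself in the Johnson filtration.

**Question 7.1.** For $g=2$, does every term of the Johnson filtration contain an Anosov monodromy?

Second, the involution in case (C) reverses the signs of both contact forms. Our proof thus does not always give orientable foliations.

**Question 7.2.** Is every matrix in $\mathrm{Sp}(4,\mathbb Z)$ induced by the monodromy of a bundle carrying an Anosov flow with orientable foliations?

## References

[Ati71] M. Atiyah, *Riemann surfaces and spin structures*, Ann. Sci. École Norm. Sup. 4 (1971).

[BBMY26] F. Béguin, C. Bonatti, B. Ma, B. Yu, *Construction of Anosov flows on fibered hyperbolic 3-manifolds*, arXiv:2603.06105.

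[Bru93] M. Brunella, *Separating the basic sets of a nontransitive Anosov flow*, Bull. London Math. Soc. 25 (1993).

[BST26] T. Barthelmé, F. Salmoiraghi, C. C. Tsang, *There is only one transitive Anosov flow*, arXiv:2611.00977.

[CS21] A. Calderon, N. Salter, *Higher spin mapping class groups and strata of Abelian differentials over Teichmüller space*, Adv. Math. 389 (2021).

[Die55] J. Dieudonné, *La géométrie des groupes classiques*, Springer, 1955.

[Fat87] A. Fathi, *Dehn twists and pseudo-Anosov diffeomorphisms*, Invent. Math. 87 (1987).

[FM12] B. Farb, D. Margalit, *A primer on mapping class groups*, Princeton University Press, 2012.

[Goo83] S. Goodman, *Dehn surgery on Anosov flows*, in Geometric dynamics, Lecture Notes in Math. 1007, Springer, 1983.

[Ham21] U. Hamenstädt, *Generating the spin mapping class group by Dehn twists*, Ann. H. Lebesgue 4 (2021).

[Hoz25] S. Hozoori, *Strongly adapted contact geometry of Anosov 3-flows*, J. Fixed Point Theory Appl. 27 (2025).

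[Hum92] S. Humphries, *Normal closures of powers of Dehn twists in mapping class groups*, Glasgow Math. J. 34 (1992).

[Joh83] D. Johnson, *The structure of the Torelli group I*, Ann. of Math. 118 (1983).

[Joh85] D. Johnson, *The structure of the Torelli group III*, Topology 24 (1985).

[MM00] H. Masur, Y. Minsky, *Geometry of the complex of curves II*, Geom. Funct. Anal. 10 (2000).

[Ni11] Y. Ni, *Dehn surgeries on knots in product manifolds*, J. Topol. 4 (2011).

[PS26] T. Pinsky, F. Salmoiraghi, *New Anosov flows via bicontact structures*, arXiv:2603.22250.

[Sal19] N. Salter, *Monodromy and vanishing cycles in toric surfaces*, Invent. Math. 216 (2019).

[Sha24] D. Shafrir, *A saturation theorem for submonoids of nilpotent groups and the Identity Problem*, arXiv:2402.07337.

[Thu86] W. Thurston, *A norm for the homology of 3-manifolds*, Mem. Amer. Math. Soc. 59 (1986).

[Thu98] W. Thurston, *Hyperbolic structures on 3-manifolds II*, arXiv:math/9801045.
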